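\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tw}{tw}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}\par\nopagebreak}

\title[Ergodic wind-tree directions]{Ergodic directions of the periodic wind-tree model}
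\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every size of the obstacles, the set of directions in which the periodic Ehrenfest wind-tree billiard is ergodic is residual and has positive Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fix $a,b\in(0,1)$. The \emph{wind-tree table} $\mathcal W(a,b)$ is the plane with an open $a\times b$ rectangle, with sides parallel to the axes, removed around each point of $\Z^2$. It is the periodic version, due to Hardy--Weber \cite{HaW}, of the model that P.~and T.~Ehrenfest used to discuss the foundations of statistical mechanics. A billiard trajectory that starts at angle $\theta$ only travels at the angles $\pm\theta$ and $\pi\pm\theta$. Call $\theta$ an \emph{ergodic direction} if every measurable subset of $\mathcal W(a,b)\times\{\pm\theta,\pi\pm\theta\}$ that is invariant under the billiard flow is null or conull for Lebesgue measure.

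By Fr\k{a}czek--Ulcigrai \cite{FU1}, and Fr\k{a}czek--Hubert \cite{FH} for general parameters, the ergodic directions have measure zero. This leaves the question of whether a given table has any. We show that every table does, and that they are typical in the sense of Baire.

\begin{theorem}\label{T1}
There is a constant $\delta>0$ such that, for all $a,b\in(0,1)$, the set of ergodic directions of $\mathcal W(a,b)$ contains a dense $G_\delta$ and meets every open arc in a set of Hausdorff dimension at least $\delta$.
\end{theorem}

\noindent The points whose trajectories meet a given disc form an invariant set of positive measure. Hence we obtain

\begin{coro}
Every table $\mathcal W(a,b)$ has dense billiard trajectories. In a residual set of directions, almost every trajectory is dense.
\end{coro}

\begin{rem}
The unfolded table covers a translation surface of genus two. For countably many $(a,b)$ this is a lattice surface. Pardo \cite{P}, building on Hooper--Weiss \cite{HoW}, showed that the unfolded table then has a large group of affine automorphisms, and such groups are known to produce ergodic directions \cite{HuW,Ho}. The new content of Theorem~\ref{T1} is the case of all other parameters, where the Veech group is elementary, together with the uniformity of $\delta$. We know of no earlier example of an ergodic direction for any of those parameters.
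\end{rem}

\begin{rem}
The substitute for affine automorphisms comes from the work of Apisa--Masur \cite{AM} on directions that diverge on average. On an arbitrary surface they grow a tree of cylinders. Twisting about a parent cylinder of definite area gives a long progression of candidates, and the children are taken from the candidates for which the surface is thick again. We run a selection process of this kind, and use the twisting to control homology. A cylinder has a slope on an auxiliary torus, which determines how far its trajectories drift across the table. Descendants of a cylinder realize all Farey neighbors of its slope (Section~\ref{S:carried}), and the amount of twisting can be adjusted using only thick surfaces (Section~\ref{S:twist}). Any drift that has accumulated can therefore be undone.
\end{rem}

\subsection*{Connection with Previous Results}

In almost every direction the wind-tree flow is recurrent, by Avila--Hubert \cite{AH}, and has diffusion rate $\frac23$, by Delecroix--Hubert--Leli\`evre \cite{DHL}. The auxiliary tori below correspond to the splitting of cohomology used in these papers. Among exceptional directions, Delecroix \cite{D} found divergent ones on every table. Conze--Gutkin \cite{CG} studied the ergodic decomposition for rational slopes and small obstacles, where the flow is not ergodic. M\'alaga Sabogal--Troubetzkoy \cite{MT} proved ergodicity for Baire generic, non-periodic configurations of obstacles.

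The closest results concern covers of slit tori. For the billiard in a strip with periodic barriers, Fr\k{a}czek--Ulcigrai \cite{FU2} found uncountably many ergodic directions for every barrier length, and a set of dimension greater than $\frac12$ for rational lengths. Artigiani \cite{Ar} constructed ergodic periodic arrays of Eaton lenses. Both arguments use the action of $\SL(2,\Z)$ on the underlying torus, which a general wind-tree table lacks.

Our constant $\delta$ comes from compactness, and we do not compute it.

\begin{prob}
What is the Hausdorff dimension of the set of ergodic directions of $\mathcal W(a,b)$? Is it the same for all non-lattice parameters?
\end{prob}

\section{Cylinders and a Criterion for Ergodicity}\label{S:criterion}

Directions are points of $\R P^1$, represented by unit vectors when convenient, and $u\times w$ denotes the determinant. Let $g_t=\mathrm{diag}(e^t,e^{-t})$ and let $r_\theta$ be a rotation that makes $\theta$ vertical. Cylinders are maximal, and the holonomy of a cylinder is that of its core curve.

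Let $\M$ be the space of unit area surfaces in the stratum $\mathcal H(2)$ together with a labeling $p_1,\dots,p_5$ of the five regular Weierstrass points. We use the following known results.

\begin{thm}\label{T:known}
\begin{enumerate}
\item \textup{(Masur \cite{M92})} If $Y$ is a translation surface and $g_tr_\theta Y$ lies in a compact subset of its stratum for a sequence $t\to\infty$, then the flow on $Y$ in direction $\theta$ is uniquely ergodic.
\item \textup{(Masur \cite{M86})} On every translation surface the directions of cylinders are dense.
\item \textup{(Minsky--Weiss \cite{MW})} Some compact subset of $\M$ meets every $\SL(2,\R)$ orbit.
\item \textup{(Veech \cite{V})} On a lattice surface, each cylinder direction is completely periodic and is fixed by a nontrivial affine multitwist.
\item \textup{(McMullen \cite{Mc1,Mc2})} A surface in $\mathcal H(2)$ whose Veech group has a hyperbolic element is a lattice surface. The lattice surfaces in $\M$ form countably many orbits.
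\end{enumerate}
\end{thm}

For $L\in\M$ let $\iota$ be the hyperelliptic involution and let $S=L/\iota$ be the quotient sphere. Every cylinder $C$ of $L$ is preserved by $\iota$. Its central closed geodesic passes through two of the points $p_j$, and projects to an embedded arc in $S$ joining them.

\begin{defn}
For $i\in\{1,2\}$ let $P_i=\{p_i,p_3,p_4,p_5\}$, and let $E_i$ be the torus that double covers $S$ with branching over $P_i$. If $C$ does not contain $p_{3-i}$, its arc lifts to a simple closed curve in $E_i$. This gives a primitive class $[C]\in H_1(E_i;\Z)$, defined up to sign. An \emph{$i$-cylinder} is one that contains $p_i$ and does not contain $p_{3-i}$.
\end{defn}

Now consider the table. It is preserved by the reflections in the lines $x\in\frac12\Z$ and $y\in\frac12\Z$. A fundamental domain for the group they generate is the L-shaped hexagon $\Pi$ with vertices
\begin{gather*}
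(\tfrac a2,\tfrac b2),\qquad p_1=(0,\tfrac b2),\qquad p_3=(0,\tfrac12),\\
p_4=(\tfrac12,\tfrac12),\qquad p_5=(\tfrac12,0),\qquad p_2=(\tfrac a2,0).
\end{gather*}
Four copies of the table unfold to a connected translation surface $W$, whose straight-line flow is the billiard flow. Four copies of $\Pi$ unfold to a surface $L_{a,b}\in\mathcal H(2)$, for which $S$ is the double of $\Pi$. The cover $W\to L_{a,b}$ is unbranched, and $X=W/\Z^2$ is compact. We rescale the metrics so that $L_{a,b}\in\M$, but keep the coordinates $x,y$ on the table.

For $L_{a,b}$, the torus $E_1$ consists of two copies of $S$ glued crosswise along the vertical sides $p_1p_3$ and $p_4p_5$. The function equal to $x$ on one copy and $-x$ on the other is a continuous map $E_1\to\R/\Z$. Let $f_1\in H^1(E_1;\Z)$ be its class. It takes the value $\pm1$ on the curve over $p_3p_4$, so $f_1\ne0$. Define $f_2\in H^1(E_2;\Z)$ in the same way, using $y$ and the horizontal sides $p_2p_5$ and $p_3p_4$. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\Z^2$.

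\begin{lemma}\label{L:drift}
Let $C$ be an $i$-cylinder of $L_{a,b}$. Its core curve, traversed twice, has a lift to $W$ whose endpoints differ by the deck translation $\pm2f_i([C])\,\mathbf e_i$.
\end{lemma}
\begin{proof}
Take $i=1$. The arc of $C$ lifts to a billiard path in the table from $p_1$ to a point $(x',y')\in(\frac12\Z)^2$. By the definition of $f_1$ we have $2x'=\pm f_1([C])$. The complete trajectory is reversed by the reflection $\sigma$ in the line $x=0$, and by the point reflection $\sigma'$ in $(x',y')$. So $\sigma'\sigma$ advances it by one circumference of $C$. The map $(\sigma'\sigma)^2$ is translation by $(4x',0)$.
\end{proof}

The next criterion is a version of the argument with strips of Hubert--Weiss \cite{HuW}.

\begin{prop}\label{P:criterion}
Suppose that $g_tr_\theta L_{a,b}$ lies in a compact subset of $\M$ for a sequence $t\to\infty$. Suppose also that there are $c_0,N>0$ such that, for each $i\in\{1,2\}$, there are $i$-cylinders $C$ with arbitrarily long holonomy $u$ and
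\begin{equation}\label{E:good}
\area(C)>c_0,\qquad 0<|f_i([C])|\le N,\qquad |u|\,|u\times\theta|<\tfrac18\area(C).
\end{equation}
Then $\theta$ is an ergodic direction.
\end{prop}
\begin{proof}
By Theorem~\ref{T:known}(1), the flow is ergodic on every connected finite unbranched cover of $L_{a,b}$. Let $\chi$ be the indicator of an invariant subset of $W$. It suffices to show that, for each $i$, $\chi$ is invariant under a nonzero multiple of $\mathbf e_i$, since $\chi$ then descends to a finite cover.

Fix $i$. Choose cylinders $C_n$ satisfying \eqref{E:good}, with $|u_n|\to\infty$, for which Lemma~\ref{L:drift} gives the same translation $d\ne0$. Suppose that the invariant set $D=\{\chi\circ d\ne\chi\}$ has positive measure. Its projection to $X$ is conull, so some compact set $K\subset D$ projects onto all of $X$ except for area less than $c_0/4$.

Above $C_n$ there is an infinite strip on which $d$ acts as translation by $\pm2u_n$. Let $W_n$ be the union of the $\Z^2$-translates of its middle half. The projection of $W_n$ to $X$ has area at least $c_0/2$, so $\area(K\cap W_n)\ge c_0/4$.

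Let $h_s$ be the flow perpendicular to $\theta$. By \eqref{E:good}, the number $2|u_n\times\theta|$ is less than a quarter of the height of the strip. Hence the orbit of any $q\in W_n$ passes through $h_{s_n}(dq)$, where $s_n=\pm2u_n\times\theta\to0$. It follows that $\chi\circ h_{s_n}\circ d\ne\chi\circ d$ almost everywhere on $K\cap W_n$. This is impossible, because $\chi\circ h_s\to\chi$ in $L^1_{\mathrm{loc}}$ as $s\to0$.
\end{proof}

\section{The Child Selection Process}\label{S:children}

The two values of $i$ can be treated separately until Section~\ref{S:T1}.

\begin{ass}
Fix $L\in\M$ and $i\in\{1,2\}$. Write $P=P_i$, $E=E_i$ and $o=p_{3-i}$.
\end{ass}

A cylinder is \emph{simple} if each of its boundary components is a single saddle connection. We recall the standard description of cylinders in $\mathcal H(2)$, for which see \cite{Mc2}. A direction contains at most one simple cylinder. A cylinder direction with no simple cylinder consists of a single cylinder that fills the surface. The complement of a simple cylinder $A$ with holonomy $v$ is a torus $T_A=\R^2/\Lambda_A$, slit along the embedded segment $[-v/2,v/2]$. On $T_A$ the involution is $-1$, and the three points $p_j$ outside $A$ are the nonzero points of $\frac12\Lambda_A/\Lambda_A$.

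\begin{defn}[Children]
Let $A$ be simple. A \emph{child} of $A$ is a primitive vector $u\in\Lambda_A$ with
\[0<v\times u<\area(T_A).\]
The closed geodesics of $T_A$ parallel to $u$ that miss the slit form a simple cylinder $B$ of area $\area(T_A)-v\times u$, which we also call a child. The \emph{class} of $u$ is its residue mod $2\Lambda_A$. We say that $A$ is \emph{rational} if $v$ is parallel to a nonzero vector of $\Lambda_A$, and \emph{irrational} otherwise.
\end{defn}

The complement of $A\cup B$ is a parallelogram with sides $v,u$ and center $u/2$. The cylinder $B$ contains the other two Weierstrass points of $T_A$. In turn $A$ is a child of $B$. If $\alpha$ is the holonomy of a saddle connection crossing $A$, with $v\times\alpha>0$, then
\begin{equation}\label{E:lattice}
\Lambda_B=\Z v+\Z(\alpha+u),\qquad \area(T_B)=\area(A)+v\times u.
\end{equation}

The \emph{coordinates of $A$} are obtained by applying an orientation preserving linear map so that $v=(1,0)$ and $\area(T_A)=1$. In them we write $u=(x(u),y(u))$ and $r(u)=x(u)/y(u)$. The children are the primitive vectors with $0<y<1$.

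\begin{lemma}\label{L:supply}
Let $A$ be simple.
\begin{enumerate}
\item At least two classes contain children, and a class that contains one contains infinitely many. The directions of any sequence of distinct children tend to that of $A$.
\item Suppose that $A$ is irrational, and fix a class and a sign. There are children $w$ outside this class with $y(w)\to0$ and $x(w)\to\pm\infty$. Given an open interval in $(0,\area(T_A))$, all but finitely many of these $w$ form a basis with a child that lies in the given class and has area in the given interval. There are infinitely many such children.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with (2). The continued fraction algorithm gives vectors $w_n\in\Lambda_A$ such that consecutive ones form a basis, $y(w_n)\downarrow0$, and eventually $x(w_n)$ alternates in sign and increases to infinity in modulus. The vectors $w_n$ and $w_{n-1}+2w_n$ are primitive, lie in different classes, and have $x$-coordinates of the same sign. Take $w$ to be one that is outside the given class.

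Complete $w$ to a basis $(w,w')$. The twisted vectors $w'+kw$, $k\in\Z$, alternate between the two other classes, and their $y$-coordinates form a progression with step $y(w)$. This gives the required child. A fixed child forms a basis with only finitely many of the $w$, which proves the last claim.

For (1) we may assume that $A$ is rational. Let $u_0\in\Lambda_A$ be primitive and a positive multiple of $v$. Since the slit is embedded, $|v|<|u_0|$. So every $u\in\Lambda_A$ with $u_0\times u=1$ is a child, and these vectors lie in two classes. If $u$ is any child, then so is $u+2k(u_0\times u)u_0$ for every $k\in\Z$. The statement on directions holds because $v\times u$ is bounded.
\end{proof}

Call a simple cylinder \emph{exceptional} if it has at least three rational children. The idea of preserving irrationality by choosing among three candidates is due to Cheung--Masur \cite{CM}.

\begin{lemma}\label{L:exceptional}
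An exceptional cylinder is rational. If $L$ is not a lattice surface, it has at most one exceptional cylinder.
\end{lemma}
\begin{proof}
Let $A$ be exceptional. By \eqref{E:lattice}, a child $u$ is rational exactly when $(\alpha\times u)/(v\times u)\in\Q$. So the invertible linear map $u\mapsto(\alpha\times u,v\times u)$ takes three rational lines of $\Lambda_A$ to rational lines. It is therefore a real multiple of a rational map, which means that $v,\alpha\in\lambda\Q\Lambda_A$ for some real $\lambda$.

Thus $A$ is rational. Its direction consists of two cylinders, with moduli $(v\times\alpha)/|v|^2$ and $\area(T_A)/|u_0|^2$. These are commensurable, so a parabolic element of the Veech group fixes this direction. Two parabolics with different fixed directions generate a group containing a hyperbolic element. Now apply Theorem~\ref{T:known}(5).
\end{proof}

\begin{defn}
A \emph{slope} is a primitive element of $H_1(E;\Z)$ up to sign. A cylinder is \emph{neutral} if it contains $o$. Otherwise it is \emph{sloped}, with slope $[C]$. A sloped child of a sloped simple cylinder $A$ is a \emph{twin} of $A$.
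\end{defn}

Two disjoint arcs whose endpoints are the four points of $P$ lift to disjoint curves in $E$. Hence twins have the same slope. The twins of $A$ are its children in the class with $u/2=o$, and its other children are neutral. Call a slope \emph{fertile} if it is the slope of a pair of twins. By Lemma~\ref{L:supply}, an irrational sloped cylinder has fertile slope.

If $B$ is simple and neutral, then $B/\iota$ is a disc containing exactly one point of $P$. Collapsing this disc identifies $(S,P)$ with $T_B/\pm1$ and its four branch points. We obtain an orientation preserving isomorphism, defined up to sign,
\begin{equation}\label{E:identify}
\Lambda_B\cong H_1(E;\Z),
\end{equation}
which sends each child of $B$ to its slope.

\begin{lemma}\label{L:arc}
Every open arc of directions contains the directions of two $i$-cylinders with different slopes. If $L$ is not a lattice surface, the arc also contains the direction of an irrational sloped cylinder.
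\end{lemma}
\begin{proof}
The arc contains a cylinder direction by Theorem~\ref{T:known}(2). If one cylinder fills the surface, choose a saddle connection in its boundary. The parallelograms joining its top and bottom copies are simple cylinders, whose directions accumulate on the given one. So the arc contains the direction of a simple cylinder. By Lemma~\ref{L:supply}(1), all the children chosen below can be taken in the arc.

If this cylinder contains both $p_1$ and $p_2$, its children contain neither. If it contains neither, then some child contains exactly one, because two classes occur. If it contains $p_i$ only, then for the same reason some child contains $o$ only. So there is a simple $B$ containing $o$ and not $p_i$. Infinitely many children of $B$ contain $p_i$. They are $i$-cylinders, and their slopes are distinct by \eqref{E:identify}.

For the second claim, pass to a child that is not exceptional, and then to an irrational child of it. If the latter is neutral, pass to an irrational child once more.
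\end{proof}

\begin{lemma}\label{L:twin}
Suppose that $L$ is not a lattice surface and that $A$ has a twin. Then there is an irrational simple cylinder with slope $[A]$, with area in any prescribed open interval in $(0,\frac12)$, and with direction arbitrarily close to that of $A$.
\end{lemma}
\begin{proof}
Use Lemmas~\ref{L:supply} and~\ref{L:exceptional} repeatedly, each time choosing a child with direction close to that of its parent. Choose a twin $A_1$ of $A$ that is not exceptional, an irrational twin $A_2$ of $A_1$, and an irrational twin $A_3$ of $A_2$. One of the disjoint cylinders $A_2,A_3$ has area less than $\frac12$. It has infinitely many twins with area in the prescribed interval, and at most two of them are rational.
\end{proof}

\section{Every Farey edge is carried by a neutral cylinder}\label{S:carried}

Two slopes are \emph{neighbors} if they form a basis of $H_1(E;\Z)$. The pairs of neighbors are the edges of the Farey tessellation.

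\begin{defn}
Let $B$ be a neutral simple cylinder with holonomy $u$. It \emph{carries} a slope if the corresponding vector $w\in\Lambda_B$ satisfies $|u\times w|<\area(T_B)$. That is, one of $\pm w$ is a child of $B$, or $w$ is parallel to $u$. It carries an edge if it carries both endpoints.
\end{defn}

Let $A$ be a sloped simple cylinder, and work in its coordinates. Write $\alpha=(\alpha_0,h)$, so that $h=\area(A)/\area(T_A)$. Fix a class $e$ representing $[A]$ and a class $e'$ with intersection number $e\cdot e'=1$. The neighbors of $e$ are the slopes $e'+ne$, $n\in\Z$.

Let $u$ be a neutral child, with cylinder $B$. Choose the sign in \eqref{E:identify} so that $v\mapsto e$, and define the integer $\Psi(u)$ by
\[\alpha+u\longmapsto e'+\Psi(u)e.\]
For $m\in\Z$ let $\gamma(u,m)$ be the following path. It runs straight down from $u/2$ to the midpoint of the slit, and then straight to the center line of $A$ with holonomy $-\frac12(\alpha+mv)$. Together with its image under $\iota$, it forms a closed curve in $T_B$ with holonomy $\pm(\alpha+u+mv)$. So its image in $S$ is an arc of slope $e'+(\Psi(u)+m)e$.

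The cylinder $B$ carries $e$. By \eqref{E:lattice}, it carries $\alpha+u+mv$ exactly when $|h\,x(u)-(\alpha_0+m)y(u)|<h+y(u)$. Therefore $B$ carries the edge $\{e,e'+ne\}$ exactly when $n$ lies in the \emph{window} of $u$, the open interval with
\begin{equation}\label{E:window}
\text{center }\ \Psi(u)+h\,r(u)-\alpha_0\qquad\text{and radius }\ 1+\frac h{y(u)}.
\end{equation}

\begin{lemma}[Winding Facts]\label{L:psi}
\begin{enumerate}
\item If two neutral children $u,u'$ form a basis and $r(u)<r(u')$, then $\Psi(u')=\Psi(u)+1$.
\item Let $A$ be irrational and let $u$ be a twin. Let $u^-,u^+$ be children, each forming a basis with $u$, with $r(u^-)<r(u)<r(u^+)$. Then $u^-+u^+=\kappa u$ for an integer $\kappa\ge1$, and
\[\Psi(u^+)=\Psi(u^-)+2-\kappa.\]
\item We have $\Psi(u)=O(|u|)$, with a constant depending on $A$, $\alpha$ and $e'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $S$ the arcs $\gamma(u,m)$ and $\gamma(u',m-1)$ meet only at the midpoint of the slit. The second lies to the right of the first both above and below this point, so they can be pushed apart. They have four distinct endpoints, and hence the same slope. Thus $\Psi(u)+m=\Psi(u')+m-1$.

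(2) Since $u\times u^-=-u\times u^+$, the sum $u^-+u^+$ is a multiple of $u$. By irrationality there are integers $j^\pm\ge0$ such that $w^\pm=u^\pm-j^\pm u$ satisfies $0<y(w^\pm)<y(u)$. Then $w^-+w^+=u$, so $j^-+j^+=\kappa-1$.

The vectors $u^\pm-ju$ with $0\le j\le j^\pm$ are children, and they are neutral because they form bases with $u$. As $j$ increases, $r(u^--ju)$ decreases and $r(u^+-ju)$ increases. By (1),
\[\Psi(w^-)=\Psi(u^-)-j^-,\quad \Psi(w^+)=\Psi(u^+)+j^+,\quad \Psi(w^+)=\Psi(w^-)+1.\]
The formula follows.

(3) The closed curve in $E$ above $\gamma(u,0)$ has length $O(|u|)$ in the metric pulled back from $S$. So its homology class is $O(|u|)$.
\end{proof}

\begin{lemma}\label{L:cover}
Suppose that $A$ has no twin, or that $A$ is irrational and $h<\frac13$. Then the windows of the neutral children of $A$ cover $\R$.
\end{lemma}
\begin{proof}
Only finitely many children have $r$ in a bounded interval, and $r$ is unbounded in both directions. So the children, ordered by $r$, form a bi-infinite sequence. It is a generalized Farey sequence in the sense of \cite{AC}.

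Let $u,u'$ be consecutive. The triangle with vertices $0,u,u'$ contains no other lattice point, so $u,u'$ form a basis. In particular they are not both twins. Since $u+u'$ is not a child, $y(u)+y(u')\ge1$. Hence
\begin{equation}\label{E:farey}
r(u')-r(u)=\frac1{y(u)y(u')}\le\frac1{y(u)}+\frac1{y(u')}.
\end{equation}

\step{Step 1: Each window begins before the preceding window ends.}
We must show that the center increases by less than the sum of the two radii. For two consecutive children that are both neutral, this follows from Lemma~\ref{L:psi}(1) and \eqref{E:farey}.

Otherwise the two neutral children $u^-,u^+$ are separated by one twin $u$. Write $y^-,y,y^+$ for the three $y$-coordinates. By Lemma~\ref{L:psi}(2) and \eqref{E:farey}, the center increases by at most
\[2-\kappa+\frac h{y^-}+\frac{2h}y+\frac h{y^+}.\]
So we need $2h<\kappa y$. This holds because
\[\kappa y=y^-+y^+\ge\max\big(y,\,2(1-y)\big)\ge\tfrac23.\]

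\step{Step 2: The windows reach arbitrarily far in both directions.}
If there is no twin, the center increases by more than $1$ from each window to the next. If $A$ is irrational, Lemma~\ref{L:supply}(2) gives neutral children $w$ with $y(w)\to0$ and $x(w)\to\pm\infty$. By Lemma~\ref{L:psi}(3) the centers of their windows are $h\,x(w)/y(w)+O(|x(w)|)$, which tend to $\pm\infty$.

Given $n\in\R$, we may therefore choose a window with center less than $n$, and a later one with center greater than $n$. Starting from the former, take the first window whose right endpoint exceeds $n$. By Step 1 it contains $n$.
\end{proof}

\begin{prop}\label{P:carried}
If $L$ is not a lattice surface, then every Farey edge is carried by some neutral simple cylinder.
\end{prop}
\begin{proof}
Neutral simple cylinders exist by the proof of Lemma~\ref{L:arc}, so some slope is carried. The Farey graph is connected. So it suffices to show that if $B$ carries a slope $s$, then every edge at $s$ is carried.

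Let $u$ be the holonomy of $B$ and let $w\in\Lambda_B$ correspond to $s$. If $w$ is parallel to $u$, then $|u|<|w|$, and $B$ itself carries every neighbor of $w$. Otherwise $s$ is the slope of a child $A$ of $B$. If $A$ has a twin, use Lemma~\ref{L:twin} to replace it by an irrational cylinder of slope $s$ and area less than $\frac14$, so that $h<\frac13$. In both cases Lemma~\ref{L:cover} applies.
\end{proof}

Let $\cT$ be the trivalent tree dual to the Farey tessellation, with its path metric $d$. The triangles with a vertex at the slope $s$ form a line $\ell(s)\subset\cT$. A subset of $\cT$ is \emph{coarsely dense} if every vertex is within a bounded distance of it.

\begin{cor}\label{C:fertile}
If $L$ is not a lattice surface, the union of the lines $\ell(s)$ with $s$ fertile is coarsely dense.
\end{cor}
\begin{proof}
Suppose that an edge $\{w,w'\}$ is carried by a cylinder $B$ that is not exceptional. In the coordinates of $B$, arrange that $y(w)\ge y(w')\ge0$. The following are three distinct children of $B$:
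\[
\begin{cases}
w,\ w+w',\ w-w' & \text{if } y(w')=0,\\
w,\ w',\ 2w-w' & \text{if } y(w')=y(w),\\
w,\ w',\ w-w' & \text{otherwise.}
\end{cases}
\]
One of them is irrational, so its slope is fertile. Its line passes within a universally bounded distance of the edge.

There is at most one exceptional cylinder, and it is rational. Suppose that it is neutral, and let $u_0$ be the primitive vector parallel to its slit. The slopes that it carries have bounded intersection number with $u_0$. So the edges that it carries fall into finitely many orbits of the stabilizer of $u_0$, and lie in a bounded neighborhood of $\ell(u_0)$. The complement of such a neighborhood is coarsely dense in $\cT$. Proposition~\ref{P:carried} completes the proof.
\end{proof}

\section{Twisting can be adjusted in the thick part}\label{S:twist}

The cylinders found in Section~\ref{S:carried} may have very small area. We now return to a fixed compact subset of $\M$.

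\begin{defn}
A \emph{frame} is an element $g\in\SL(2,\R)$. The affine map $L\to gL$ marks the torus $E$ of $gL$, and so determines a point $\tau(g)$ of the Teichm\"uller space $\bH$ of $E$. The \emph{position} $\pos(g)\in\cT$ is a closed Farey triangle containing $\tau(g)$, chosen to depend only on $\tau(g)$.

Let $J$ be the closed arc of directions $\{|x|\le|y|\}$, and let $J'$ be the open arc $\{|x|<\frac12|y|\}$. The \emph{shadow} of $g$ is $\Sh(g)=g^{-1}J$.
\end{defn}

We will use three elementary remarks.
\begin{enumerate}
\item[(a)] The trees of nearby surfaces are canonically identified. For a fixed frame $g$, a small change of $L$ moves $\pos(g)$ by at most $1$.
\item[(b)] On a compact subset of $\M$, the tori $E$ stay in a compact set of moduli space. An arc of bounded flat length in $S$ then has a slope of bounded length on the unit area flat torus $E$.
\item[(c)] If $\Sh(G_{n+1})\subset G_n^{-1}J'$ for all $n$, then the shadows shrink to a point and $\|G_n\|\to\infty$. Indeed, the inclusion $J'\subset J$ uniformly contracts the Hilbert metrics.
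\end{enumerate}

\begin{ass}\label{A:c}
Fix $c\in(0,\frac14)$ that is not the area of any cylinder, nor of the complement of any two disjoint cylinders, on a lattice surface in $\M$. This is possible by Theorem~\ref{T:known}(5).
\end{ass}

\begin{defn}
An ordered pair of twins $(A,B)$ is \emph{balanced} if $A$, $B$ and the complementary parallelogram all have area greater than $c$. Let $v,u$ be their holonomies, with $v\times u>0$. The frame $g_{A,B}$ takes $v$ and $u$ to horizontal and vertical vectors of equal length. Given $e=[A]$ and $e'$ as in Section~\ref{S:carried}, the \emph{twist} $\tw(A,B)$ is the real number $n$ that minimizes the length of $e'+ne$ on the flat torus $\tau(g_{A,B})$.
\end{defn}

The difference between the twists of two pairs of the same slope does not depend on $e'$. The surface $g_{A,B}L$, with its pair, is determined by the areas, the twist parameters in $\R/\Z$ of the two cylinders, and the labeling. So the space $\mathcal K$ of normalized pairs with all three areas at least $c$ is compact. By (b), the position $\pos(g_{A,B})$ of a balanced pair is within a uniform distance of the triangle
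\begin{equation}\label{E:triangle}
\{e,\ e'+ne,\ e'+(n+1)e\},\qquad n=\lfloor\tw(A,B)\rfloor.
\end{equation}
The shadow of $g_{A,B}$ consists of the directions of $u+\lambda v$ with $|\lambda|\le1$. For fixed $A$, it shrinks to the direction of $A$ as $|u|\to\infty$.

\begin{prop}\label{P:twist}
There is a constant $D$ with the following property. For every balanced pair $(A,B)$ on any surface in $\M$, and either sign, there is a balanced pair $(A',B')$ of the same slope on the same surface such that
\[\Sh(g_{A',B'})\subset g_{A,B}^{-1}J'\qquad\text{and}\qquad 1<\pm\big(\tw(A',B')-\tw(A,B)\big)<D.\]
\end{prop}
\begin{proof}
Simple cylinders persist under small deformations, and all the conditions on $(A',B')$ are open. By compactness it suffices to find $(A',B')$ for each $(A,B)\in\mathcal K$, with no upper bound on the difference of the twists.

\step{Step 1: The surface is not a lattice surface.}
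Apply Lemma~\ref{L:twin} to $B$. It gives an irrational cylinder $A'$ of the same slope, with area in $(0.3,0.35)$ and direction in $g_{A,B}^{-1}J'$. Use the coordinates of $A'$ and the notation of Section~\ref{S:carried}.

Lemma~\ref{L:supply}(2) gives neutral children $w$ with $y(w)\to0$ and $x(w)\to\pm\infty$. Each forms a basis with a twin $u$ whose cylinder $B'$ has area in $(0.3,0.35)$. The pairs $(A',B')$ are balanced, and $y(u)$ is bounded below. Hence
\[r(u)=\frac{x(w)+O(1)}{y(w)}\longrightarrow\pm\infty,\]
and the condition on shadows eventually holds.

Let $m$ be an integer nearest to $h\,r(u)-\alpha_0$. The vectors $w$ and $\alpha+mv$ have bounded determinant with both $v$ and $u$. So $\gamma(w,m)$ has bounded length on $g_{A',B'}L$. By (b) and Lemma~\ref{L:psi}(3),
\[\tw(A',B')=\Psi(w)+m+O(1)=h\,\frac{x(w)+O(1)}{y(w)}+O(|x(w)|).\]
This tends to $\pm\infty$.

\step{Step 2: The surface is a lattice surface.}
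By Assumption~\ref{A:c} the pair $(A,B)$ is balanced. So are its images under affine automorphisms that fix the Weierstrass points. Let $A'$ be the image of $A$ under a high power of an affine multitwist in the direction of $B$. Then $A'$ is a twin of $B$, and its direction lies in $g_{A,B}^{-1}J'$.

Let $\phi$ be an affine multitwist in the direction of $A'$ that fixes the Weierstrass points. On $(S,P)$, twisting in a neutral cylinder is isotopically trivial. Every sloped cylinder parallel to $A'$ has slope $[A']$, and all of them are twisted in the same sense. So $\phi$ acts on $H_1(E;\Z)$, up to sign, as a nontrivial unipotent fixing $[A']$. Thus $\tw(A',\phi^kB)$ is a nonconstant affine function of $k$. Take $B'=\phi^kB$, with $k$ large and of the appropriate sign.
\end{proof}

\section{Steering}\label{S:steering}

\begin{ass}\label{A:U}
Fix a rotation invariant, relatively compact open set $U\subset\M$ that meets every $\SL(2,\R)$ orbit and contains the surfaces of $\mathcal K$ for both values of $i$. It exists by Theorem~\ref{T:known}(3).
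\end{ass}

Say that frames $G_n$ \emph{tend to} a direction $\theta$ if the maps $G_n^{-1}$ converge to $\theta$, uniformly on compact subsets of the complement of one direction. Every unbounded sequence of frames has a subsequence that tends to some direction.

\begin{lemma}\label{L:two}
Let $L\in\M$.
\begin{enumerate}
\item The set $\{\pos(g):gL\in U\}$ is coarsely dense in $\cT$.
\item For every open arc $I$ there are frames $G_n$, tending to a direction in $I$, such that $G_nL$ stays in a compact set and $\pos(G_n)$ stays bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{Step 1: The surface is not a lattice surface.}
By Lemmas~\ref{L:twin} and~\ref{L:supply}(2), every fertile slope $s$ is the slope of a balanced pair. Iterating Proposition~\ref{P:twist} with a constant sign, we see that the twists of the balanced pairs of slope $s$ are $D$-dense in $\R$. By \eqref{E:triangle}, their positions come within a uniform distance of every vertex of $\ell(s)$. Now (1) follows from Corollary~\ref{C:fertile}.

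By Lemmas~\ref{L:arc}, \ref{L:twin} and~\ref{L:supply}(2), there is a balanced pair whose shadow lies in $I$. Iterate Proposition~\ref{P:twist}, each time choosing the sign opposite to that of the current twist. The twists stay bounded, and hence so do the positions. By (c) the shadows shrink to a direction in $I$, and a subsequence of the frames tends to it. This proves (2).

\step{Step 2: The surface is a lattice surface.}
This case is essentially known; compare \cite{HoW,P}. Let $\Gamma<\PSL(2,\R)$ consist of the derivatives of the affine automorphisms that fix all Weierstrass points. It is a torsion-free lattice. Its action on $H_1(E;\Z)$ is a homomorphism $\rho$ to the level two subgroup of $\PSL(2,\Z)$, which is free.

The map $\tau$ is a $\rho$-equivariant holomorphic map from the Teichm\"uller disc of $L$ to $\bH$. It is nonconstant, since a multitwist in the direction of a sloped cylinder has nontrivial unipotent image. A nonconstant holomorphic map between hyperbolic surfaces of finite type extends to a branched cover of their compactifications. So $\rho(\Gamma)$ has finite index, and it has finitely many orbits of vertices in $\cT$. As the orbit of $L$ meets $U$, this proves (1).

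Suppose that $\rho$ were injective. Then the induced map $\bH/\Gamma\to\bH/\rho(\Gamma)$ sends punctures to punctures, so it is proper. The two surfaces have the same negative Euler characteristic, so it has degree one by the Riemann--Hurwitz formula. Thus $\tau$ is an isometry, and the affine maps are extremal as maps of $(S,P)$. By Teichm\"uller's uniqueness theorem, the quadratic differential on $S$ is then holomorphic away from $P$. But it has a pole at $o$.

So $\ker\rho$ is a nontrivial normal subgroup of a lattice, and its limit set is the whole circle. To prove (2), take $G_n\in\ker\rho$.
\end{proof}

\begin{prop}\label{P:steer}
For every $L\in\M$ and every open arc $I$ there is an integer $R$ with the following property. For each vertex $p\in\cT$ there is a frame $g$ with
\[gL\in U,\qquad \Sh(g)\subset I,\qquad d(\pos(g),p)\le R.\]
\end{prop}
\begin{proof}
Take $G_n$ from Lemma~\ref{L:two}(2). Let $\theta^-$ be the direction excluded from the convergence of $G_n^{-1}$. After passing to a subsequence, $G_nL$ converges to some $L'\in\M$. For large $n$ this identifies the tree of $L$ with that of $L'$, through an isomorphism of the groups $H_1(E;\Z)$. Since $\pos(G_n)$ is bounded, only finitely many identifications occur, and we may assume that they all agree.

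By Lemma~\ref{L:two}(1) for $L'$, there is an $R$ such that each vertex $p$ is within $R-1$ of the position, for $L'$, of a frame $g'$ with $g'L'\in U$. Following $g'$ by a rotation, we may assume that $\theta^-\notin\Sh(g')$. Put $g=g'G_n$ with $n$ large. Then $gL\in U$, and $d(\pos(g),p)\le R$ by (a). Finally, $\Sh(g)=G_n^{-1}\Sh(g')\subset I$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S:T1}

We now use both tori, and write $\cT_i$ and $\pos_i$. First we choose a finite set of moves, which does not depend on $(a,b)$.

\begin{enumerate}
\item Fix open arcs $J_0,J_1\subset J'$ with disjoint closures.
\item For $L\in\overline U$, $i\in\{1,2\}$ and $\epsilon\in\{0,1\}$, let $R$ be given by Proposition~\ref{P:steer} for the arc $J_\epsilon$. For each of the finitely many vertices $p$ at distance $R+3$ from $\pos_i(1)$, choose a frame $g_p$ as in that proposition. If $p$ lies on the path from $\pos_i(1)$ to a vertex $q$, then
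\[d(\pos_i(g_p),q)\le d(\pos_i(1),q)-3.\]
\item For the same data, use Lemma~\ref{L:arc} to choose two $i$-cylinders with different slopes and with directions in $J_\epsilon$. For each of them, say $C$ with holonomy $u$, use Proposition~\ref{P:steer} to choose a frame $g_C$ with $g_CL\in U$, $\Sh(g_C)\subset J_\epsilon$ and
\begin{equation}\label{E:capture}
|u|\,|u\times\varphi|<\tfrac1{40}\area(C)\qquad\text{for all }\varphi\in\Sh(g_C).
\end{equation}
\item By (a), the same frames work on a neighborhood of $L$, with a gain of $1$ in place of $3$ in (2). Cover $\overline U$ by finitely many such neighborhoods. Let $F$ be the resulting finite set of frames, and choose $M>1$ bounding their norms.
\item Set $\delta=\log2/(2\log M)$.
\end{enumerate}

These choices prove the following.

\begin{prop}\label{P:moves}
There are $R_0,c_0,\ell_0>0$ such that the following hold for all $L\in U$, $i\in\{1,2\}$ and $\epsilon\in\{0,1\}$.
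\begin{enumerate}
\item \textup{(Descent)} If $q\in\cT_i$ and $d(\pos_i(1),q)>R_0$, there is $g\in F$ with $gL\in U$, $\Sh(g)\subset J_\epsilon$ and $d(\pos_i(g),q)<d(\pos_i(1),q)$.
\item \textup{(Capture)} There are two $i$-cylinders with different slopes, directions in $J_\epsilon$, areas greater than $c_0$, and circumferences in $[\ell_0^{-1},\ell_0]$. Each such $C$ has a frame $g_C\in F$ satisfying $g_CL\in U$, $\Sh(g_C)\subset J_\epsilon$ and \eqref{E:capture}.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $L=L_{a,b}$ and $q_i=\pos_i(1)$. Suppose that a frame $G$ satisfies $GL\in U$ and $d(\pos_i(G),q_i)\le R_0$. By (b), the marked torus $E_i$ of $GL$ lies in a fixed compact subset of $\bH$. So the slopes of the $i$-cylinders of circumference at most $\ell_0$ on $GL$ lie in a finite subset of $H_1(E_i;\Z)$ that does not depend on $G$. Let $N$ bound $|f_i|$ on these finite sets.

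\step{Step 1: The tree of frames.}
Let $I$ be an open arc of length less than $\pi/2$. By Proposition~\ref{P:steer}, choose $G_0$ with $G_0L\in U$ and $\Sh(G_0)\subset I$. Given a sequence $(\epsilon_n)_{n\ge0}$ of zeros and ones, we define frames $G_n$. We keep track of an active index $i$, which is initially $1$. At stage $n$, apply Proposition~\ref{P:moves} to $G_nL$ with $\epsilon=\epsilon_n$.
\begin{itemize}
\item If $d(\pos_i(G_n),q_i)>R_0$, let $g$ be a descent move toward $q_i$, and keep $i$.
\item Otherwise, at least one of the two cylinders of the capture move has $f_i([C])\ne0$, because $f_i\ne0$ and the slopes differ. Say that $C$ is \emph{captured}, let $g=g_C$, and switch the active index.
\end{itemize}
Set $G_{n+1}=gG_n$. The choices are made to depend only on $\epsilon_0,\dots,\epsilon_n$.

We have $\Sh(G_{n+1})\subset G_n^{-1}J_{\epsilon_n}$. By (c), the shadows shrink to a direction $\theta\in I$, and $\|G_n\|\to\infty$. Every run of descent moves is finite, so captures occur infinitely often for both indices. Let $\mathcal D$ be the set of all directions obtained in this way.

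\step{Step 2: Every $\theta\in\mathcal D$ satisfies the hypotheses of Proposition~\ref{P:criterion}.}
Up to sign, a unit vector in $J'$ is $\lambda(1,1)+\mu(-1,1)$ with $\lambda,\mu\in(0.22,0.68)$. The vectors $G_n^{-1}(\pm1,1)$ make an acute angle, because $\Sh(G_n)\subset I$. It follows that, for unit vectors $\varphi,\varphi'$ in $J'$,
\begin{equation}\label{E:distortion}
|G_n^{-1}\varphi|\le5\,|G_n^{-1}\varphi'|,
\end{equation}
and that both lengths are comparable to $\|G_n\|$.

The direction $G_n\theta$ lies in $J'$, while the direction $G_n\theta^\perp$ lies outside $J$. The angle between them is thus bounded below. So $G_n=b_ng_{t_n}r_\theta$, with $b_n$ in a fixed compact subset of $\SL(2,\R)$. Since $G_n$ contracts $\theta$ by a factor comparable to $\|G_n\|$, we have $t_n\to+\infty$. Hence $g_{t_n}r_\theta L$ lies in a relatively compact open set $U'\subset\M$ that does not depend on $I$.

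Let $C$ be captured at stage $n$, and let $u$ be its holonomy on $G_nL$. Let $\varphi\in\Sh(g_C)$ be a unit vector in the direction $G_n\theta$. On $L$ the cylinder has holonomy $\tilde u=G_n^{-1}u$, whose length tends to infinity with $n$. By \eqref{E:capture} and \eqref{E:distortion},
\[|\tilde u|\,|\tilde u\times\theta|=\frac{|G_n^{-1}u|}{|G_n^{-1}\varphi|}\,|u\times\varphi|\le5\,|u|\,|u\times\varphi|<\tfrac18\area(C).\]
Also $\area(C)>c_0$ and $0<|f_i([C])|\le N$. So \eqref{E:good} holds.

\step{Step 3: The set $\mathcal D$ has dimension at least $\delta$.}
Suppose that two sequences first differ at index $n$. Their directions lie in $G_n^{-1}J_0$ and $G_n^{-1}J_1$ for the same $G_n$. The action of $G_n$ on $\R P^1$ is $\|G_n\|^2$-Lipschitz, and $\|G_n\|\le M^n\|G_0\|$. So the two directions are at distance at least $c_1M^{-2n}$, where $c_1>0$ depends only on $G_0$.

Push the fair Bernoulli measure forward to $\mathcal D$. An arc of length less than $c_1M^{-2n}$ has mass at most $2^{-n}=(M^{-2n})^\delta$. By the mass distribution principle, $\mathcal D$ has Hausdorff dimension at least $\delta$.

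\step{Step 4: The ergodic directions are residual.}
Let $\cE$ be the set of directions $\theta$ with the following two properties: $g_tr_\theta L\in U'$ for arbitrarily large $t$, and for each $i$ there are arbitrarily long $i$-cylinders satisfying \eqref{E:good}. For a fixed time or a fixed cylinder, these are open conditions on $\theta$. So $\cE$ is a $G_\delta$ set.

The data $U'$, $c_0$ and $N$ do not depend on $I$. By Steps 2 and 3, $\cE$ meets every open arc in a set of dimension at least $\delta$, and in particular it is dense. By Proposition~\ref{P:criterion}, every direction in $\cE$ is ergodic.
\end{proof}

\end{document}
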